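\documentclass{amsart}
\usepackage{amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}

\title[Triangular matrix functions with a spectral gap]
{A short proof of the factorization criteria for triangular matrix
functions with a spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the invertibility and factorization criteria of
C\^amara, Diogo, Karlovich and Spitkovsky for triangular $2\times2$ symbols
with diagonal entries $e^{\mp i\lambda x}$ and a spectral gap in the off
diagonal entry. Necessity of the corona conditions is obtained by testing the
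Toeplitz operator on Cauchy kernels, with no appeal to an existence theorem for
factorizations. In the almost periodic setting, all cases of the criteria
reduce to whether one explicit subset of the real line has a least element.
The invertibility criterion turns out to need no regularity assumption on the
symbol, which answers a question raised by these authors.
\end{abstract}

\maketitle

\section{Introduction}

Let $H_p^\pm$ be the Hardy spaces of the half planes
$\C^\pm=\{z\colon\pm\Im z>0\}$, viewed as subspaces of $L_p=L_p(\R)$, and let
$e_t(z)=e^{itz}$. Two objects are attached to a matrix function
$G\in L_\infty^{2\times2}$. One is the homogeneous Riemann-Hilbert problem
\begin{equation}\label{RH}
G\phi_+=\phi_-,\qquad \phi_\pm\in(H_\infty^\pm)^2 .
\end{equation}
The other is the Toeplitz operator $T_G\colon f\mapsto P_+(Gf)$ on $(H_p^+)^2$.
Here $p\in(1,\infty)$ is arbitrary but fixed, and $P_+$ is the Riesz
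projection. Both are understood once $G$ has been written as
\begin{equation}\label{fac}
G=G_-\diag[e_{\delta_1},e_{\delta_2}]\,G_+^{-1}
\end{equation}
with $G_\pm$ invertible over $H_\infty^\pm$. The real numbers $\delta_j$ are
the \emph{partial indices} of the factorization \eqref{fac}, which is called
\emph{canonical} when they vanish.

Convolution equations on an interval of length $\lambda>0$ lead to the symbols
\begin{equation}\label{G}
G=\begin{bmatrix}e_{-\lambda}&0\\ g&e_\lambda\end{bmatrix}.
\end{equation}
The main result of C\^amara, Diogo, Karlovich and Spitkovsky \cite{CDKS}
consists of explicit criteria for the invertibility of $T_G$ and the almost
periodic ($AP$) factorability of $G$ when $g=e_\nu a_++e_{-\beta}a_-$, with
suitable $a_\pm\in H_\infty^\pm$. It is spread over Theorem~4.5, Corollary~4.6
and Theorems~5.2, 5.4, 5.6 of that paper, and rests on the general criterion
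\cite[Theorem~3.8]{CDKS}. (The numbering is that of the arXiv version.) We
prove all of these statements.

We keep two ingredients of \cite{CDKS}. One is their solution of \eqref{RH},
a geometric sum. The other is the completion of a corona solution to an
invertible matrix, which goes back to \cite{BKdS} and is developed further in
\cite{CDR,CRS}. Later work based on explicit solutions includes \cite{CDS}, on
the table method, and \cite{CP}, on kernels. The remaining steps are simplified
as follows.

First, necessity of the invertibility conditions is derived in \cite{CDKS} from
a deep theorem: an $AP$ matrix symbol with absolutely convergent Fourier series
has a canonical factorization whenever its Toeplitz operator is invertible (see
\cite{BKS}). For other symbols the corresponding property is assumed. We apply
$T_G$ to three explicit functions instead, and no such assumption is needed.
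Second, the corona condition is checked in \cite{CDKS} separately near infinity
and in strips, with the help of a theorem from \cite{CD}. Here it is read off
from one identity. Third, the theorem on the spectra of zero-free entire $AP$
functions gives way to the fact that a zero-free entire function of exponential
type is an exponential. Finally, the five cases of \cite[Theorem~5.2]{CDKS},
the four cases of \cite[Theorem~5.6]{CDKS} and the big gap theorem
\cite[Theorem~5.4]{CDKS} are handled by a single argument.

Section~\ref{s:RH} relates $T_G$ to the corona condition, and
Section~\ref{s:AP} does the same for $AP$ factorization. The criteria for
\eqref{G} are Theorem~\ref{th:inv} in Section~\ref{s:gap} and
Theorem~\ref{th:main} in Section~\ref{s:APgap}. Besides textbook facts on
scalar functions and commutative Banach algebras, we quote only Carleson's
corona theorem. It is used once, for the same purpose as in \cite{CDKS}, and
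plays no part in the results on factorization.

\section{Riemann-Hilbert problems and the corona condition}\label{s:RH}

By a \emph{strip} we mean a horizontal strip of finite width. Suppose that
$f\in H_\infty^+$ and $e_{-t}f\in H_\infty^-$ for some real $t$. By Morera's
theorem $f$ is then an entire function of exponential type, bounded in every
strip. By Liouville's theorem,
\begin{equation}\label{Liou}
f\text{ is constant if }t=0,\qquad f=0\text{ if }t<0 .
\end{equation}

Let $CP^\pm$ be the set of $w\in(H_\infty^\pm)^2$ with $\inf_{\C^\pm}|w|>0$.
Carleson's theorem \cite{Car} states that for such $w$ the equation
$w_1v_1+w_2v_2=1$ is solvable in $H_\infty^\pm$. For non-real $z$ put
\[
k_z(x)=c_p\,\frac{|\Im z|^{1/q}}{x-z},\qquad \frac1p+\frac1q=1,
\]
where $c_p>0$, which does not depend on $z$, is chosen so that $\|k_z\|_p=1$.

\begin{thm}\label{th:T}
Let $G\in L_\infty^{2\times2}$ with $\det G=1$, and let $\phi_\pm$ solve
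\eqref{RH}.
\begin{itemize}
\item[(i)] If $\phi_\pm\in CP^\pm$, then $T_G$ is invertible.
\item[(ii)] If $T_G$ is bounded below, then there is a constant $C$ such that
\begin{equation}\label{test}
\|\phi_+k_z\|_p\le C|\phi_\pm(z)|,\qquad z\in\C^\pm .
\end{equation}
Hence $\phi_\pm\in CP^\pm$, provided that $|\phi_+|$ is bounded away from zero
on $\R$.
\end{itemize}
\end{thm}

\begin{proof}
(i) Carleson's theorem gives matrices $X_\pm$ over $H_\infty^\pm$ with first
column $\phi_\pm$ and determinant $1$. Then $U=X_-^{-1}GX_+$ has first column
$(1,0)$ and determinant $1$, so it is triangular with unit diagonal. All three
factors in $T_G=T_{X_-}T_UT_{X_+^{-1}}$ are therefore invertible.

(ii) For $z\in\C^-$ we have $\phi_+k_z\in(H_p^+)^2$ and
$(\phi_--\phi_-(z))k_z\in(H_p^-)^2$, so
\[
T_G(\phi_+k_z)=\phi_-(z)k_z .
\]
For $z\in\C^+$ we have $(\phi_+-\phi_+(z))k_z\in(H_p^+)^2$ and
$\phi_-k_z\in(H_p^-)^2$, so
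\[
T_G\bigl(\phi_+k_z-\phi_+(z)k_z\bigr)=-P_+\bigl(G\phi_+(z)k_z\bigr).
\]
Taking norms in these two equalities gives \eqref{test}.
\end{proof}

Part (i) and its proof are well known \cite{BKdS,CDR}. Testing on Cauchy
kernels is the classical way of showing that a corona condition is necessary,
familiar from the spectral mapping theorem for the compressed shift
\cite{Fuh}. Part (ii) adapts it to problem \eqref{RH}.

\section{$AP$ factorization from one solution}\label{s:AP}

We recall some standard facts; see \cite{BKS,Cor}. The algebra $AP$ is the
closed span in $L_\infty$ of the functions $e_t$, $t\in\R$. Each $f\in AP$ has
a Bohr-Fourier series $\sum\widehat f(t)e_t$ and a spectrum
$\Omega(f)=\{t\colon\widehat f(t)\ne0\}$. The spectrum of a vector is the union
of the spectra of its entries. The functions with finite norm
$\sum|\widehat f(t)|$ form the Banach algebra $APW$. The subalgebras
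$AP^\pm=AP\cap H_\infty^\pm$ and $APW^\pm=APW\cap H_\infty^\pm$ are singled out
by the condition $\pm\Omega(f)\subset[0,\infty)$.

A function $f\in AP^\pm$ is continuous on $\C^\pm\cup\R$ and tends to
$\widehat f(0)$ uniformly as $\Im z\to\pm\infty$. Thus, for $w\in AP^2$,
\begin{equation}\label{CPAP}
w\in CP^\pm\iff
\begin{cases}
0\text{ is the least element of }\pm\Omega(w),\text{ and}\\
\inf_{S\cap\C^\pm}|w|>0\text{ for every strip }S.
\end{cases}
\end{equation}

We call \eqref{fac} an $AP$ (resp., $APW$) factorization if $G_\pm$ are
invertible over $AP^\pm$ (resp., $APW^\pm$). An invertible scalar $d\in APW$
always has an $APW$ factorization $d=d_-e_{\kappa(d)}d_+^{-1}$, where
$\kappa(d)$ is its mean motion. The partial indices of an $AP$ factorization of
$G$ have sum $\kappa(\det G)$.

The corona theorem for $APW^\pm$ is elementary. For completeness we include its
standard proof, which goes back to Arens and Singer \cite{AS}.

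\begin{lem}\label{l:AS}
Let $w\in(APW^\pm)^2\cap CP^\pm$ and $d\in APW^\pm$. Then $w$ is the first
column of a matrix over $APW^\pm$ with determinant $d$.
\end{lem}

\begin{proof}
Take the upper sign. We need the entries of $w$ to generate the unit ideal,
that is, $m(w)\neq0$ for each character $m$ of $APW^+$. The function
$t\mapsto|m(e_t)|$, $t>0$, turns sums into products and is at most $1$. So it
equals $e^{-yt}$ for some $y\in[0,\infty]$. If $y=\infty$, then
$m(w)=\widehat w(0)\ne0$. Otherwise $m(e_t)=\chi(t)e^{-yt}$, where $\chi$ is a
homomorphism of $\R$ into the unit circle. By Kronecker's theorem, $\chi$ can
be approximated on any finite set by functions $t\mapsto e^{ixt}$, $x\in\R$.
Hence $m(w)$ is a limit of values $w(x+iy)$, and again $m(w)\ne0$.
\end{proof}

\begin{thm}\label{th:F}
Let $G$ be invertible in $APW^{2\times2}$ with $\kappa(\det G)=0$, and let
$\phi_\pm\in(APW^\pm)^2$ solve \eqref{RH}. Consider the condition
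\begin{equation}\label{shift}
\psi_\pm:=e_{\mp\gamma_\pm}\phi_\pm\in CP^\pm
\quad\text{for some }\gamma_+,\gamma_-\ge0 .
\end{equation}
\begin{itemize}
\item[(i)] If \eqref{shift} holds, then $G$ has an $APW$ factorization with
partial indices $\pm(\gamma_++\gamma_-)$ and with $\psi_\pm$ as the first
columns of $G_\pm$.
\item[(ii)] If $G$ has an $AP$ factorization and $\phi_\pm$ have no zeros in
$\C^\pm\cup\R$, then \eqref{shift} holds.
\end{itemize}
\end{thm}

\begin{proof}
(i) Put $\mu=\gamma_++\gamma_-$, so that $G\psi_+=e_{-\mu}\psi_-$, and write
$\det G=d_-d_+^{-1}$. Complete $\psi_\pm$ to matrices $X_\pm$ over $APW^\pm$
with $\det X_\pm=d_\pm$. Then $X_-^{-1}GX_+$ has first column $(e_{-\mu},0)$
and determinant $1$. Splitting its upper right entry as $c_++c_-$ with
$c_\pm\in APW^\pm$, we obtain the required factorization from
\[
X_-^{-1}GX_+=
\begin{bmatrix}1&e_{-\mu}c_-\\0&1\end{bmatrix}
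\begin{bmatrix}e_{-\mu}&0\\0&e_\mu\end{bmatrix}
\begin{bmatrix}1&e_\mu c_+\\0&1\end{bmatrix}.
\]

(ii) Let $G=G_-\diag[e_{-\mu},e_\mu]G_+^{-1}$ with $\mu\ge0$. The vectors
$u=G_+^{-1}\phi_+\in(AP^+)^2$ and $v=G_-^{-1}\phi_-\in(AP^-)^2$ have no zeros
in the respective closed half planes, and
\[
e_{-\mu}u_1=v_1,\qquad e_\mu u_2=v_2 .
\]
If $\mu=0$, then $u=v$ is a non-zero constant by \eqref{Liou}, and
$\phi_\pm=G_\pm u\in CP^\pm$. If $\mu>0$, then $u_2=v_2=0$ by \eqref{Liou}. So
$u_1$ is an entire function of exponential type without zeros, and by
Hadamard's theorem $u_1=ce_\gamma$ with $c\neq0$. Boundedness of $u_1$ in
$\C^+$ and of $v_1$ in $\C^-$ forces $\gamma\in[0,\mu]$. Now
$e_{-\gamma}\phi_+$ and $e_{\mu-\gamma}\phi_-$ are $c$ times the first columns
of $G_+$ and $G_-$, and these lie in $CP^+$ and $CP^-$.
\end{proof}

The proof of (i) is a condensed form of the one in \cite{CDKS}. The idea of
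looking at the zeros of the scalar factor $u_1$ comes from the proof of
\cite[Theorem~5.4]{CDKS}.

\begin{cor}[{\cite[Theorem~3.8]{CDKS}}]
Let $G$ be invertible in $APW^{2\times2}$ and $\delta=\kappa(\det G)$. Then $G$
is $APW$ factorable if and only if $G\psi_+=e_{\delta/2-\mu}\psi_-$ for some
$\mu\ge0$ and $\psi_\pm\in(APW^\pm)^2\cap CP^\pm$. The partial indices are then
$\delta/2\pm\mu$, and $\psi_\pm$ can serve as the first columns of $G_\pm$.
\end{cor}

\begin{proof}
For necessity, arrange that $\delta_1\le\delta_2$ and take the first columns of
$G_\pm$. For sufficiency, apply Theorem~\ref{th:F}(i) to $e_{-\delta/2}G$ with
$\phi_+=e_\mu\psi_+$, $\phi_-=\psi_-$.
\end{proof}

\section{Triangular matrices with a spectral gap}\label{s:gap}

From now on $G$ is given by \eqref{G} with $g=g_++g_-$, where
\begin{equation}\label{g}
g_+=e_\nu a_+,\quad g_-=e_{-\beta}a_-,\quad a_\pm\in H_\infty^\pm,\quad
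\nu,\beta\ge0,\quad N(\nu+\beta)=\lambda
\end{equation}
for an integer $N\ge1$. We put $n=\max\{N-1,1\}$ and
\begin{equation}\label{b}
(b_+,b_-)=\begin{cases}(e_\beta,\ e_{-\nu})&\text{if }N=1,\\
(e_{\beta/n}a_-,\ e_{-\nu/n}a_+)&\text{if }N>1,\end{cases}
\qquad\text{and assume }b_\pm\in H_\infty^\pm .
\end{equation}
For $N>1$ we also assume that neither of $a_\pm$ vanishes identically, since
otherwise $g$ has a representation with $N=1$. These hypotheses define the
classes $S_{\lambda,N}$ of \cite{CDKS}, except that we do not ask $N$ to be
minimal. For $N>1$ they make $a_\pm$ entire and bounded in every strip.

Let $Q(x,y)=\sum_{j=0}^{N-1}x^{N-1-j}(-y)^j$. Following
\cite[Theorem~4.2]{CDKS}, set
\begin{equation}\label{phi}
\phi_+=\bigl(e_{N\beta}Q(g_+,g_-),\,-a_+^N\bigr),\qquad
\phi_-=\bigl(e_{-N\nu}Q(g_+,g_-),\,-(-a_-)^N\bigr).
\end{equation}
Then $G\phi_+=\phi_-$, because $(x+y)Q(x,y)=x^N-(-y)^N$.

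\begin{lem}\label{l:key}
We have $\phi_\pm\in(H_\infty^\pm)^2$. Moreover, for each $\gamma\ge0$ and each
choice of sign,
\[
e_{\mp\gamma}\phi_\pm\in CP^\pm\iff
(e_{\mp\gamma/N}a_\pm,\ e_{\mp\gamma/n}b_\pm)\in CP^\pm .
\]
\end{lem}

\begin{proof}
For $N=1$ this is clear, as $\phi_\pm=(b_\pm,\mp a_\pm)$. Let $N>1$, and put
$A=e_{-\gamma/N}a_+$, $B=e_{-\gamma/n}b_+$. Since $Q$ is homogeneous of degree
$n$,
\begin{equation}\label{key}
e_{-\gamma}\phi_+=\bigl(Q(e_\rho A,B),\,-A^N\bigr),\qquad
\rho=\nu+\frac{N\beta}{n}-\frac{\gamma}{Nn}.
\end{equation}
Taking $\gamma=0$ shows that $\phi_+\in(H_\infty^+)^2$.

Either side of the asserted equivalence implies $A\in H_\infty^+$, so we may
assume this. Since $e_{\gamma/N-\nu/n}A=b_-\in H_\infty^-$ and $A\ne0$,
\eqref{Liou} gives $\gamma/N\le\nu/n$, whence $\rho\ge0$. Consequently
\[
Q(e_\rho A,B)=(-B)^n+A\,R(B),
\]
where $R$ is a polynomial of degree less than $n$ with coefficients in
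$H_\infty^+$. Thus $Q(e_\rho A,B)$ is bounded in $\C^+$ exactly when $B$ is. If
both are bounded, then along any sequence in $\C^+$ on which $A\to0$, one of
them tends to zero exactly when the other does. By \eqref{key}, this proves the
equivalence for the upper sign. For the lower sign, interchange $\nu$ with
$\beta$, the two half planes, and the two arguments of $Q$.
\end{proof}

\begin{thm}\label{th:inv}
Under \eqref{g} and \eqref{b}, the following are equivalent:
\begin{itemize}
\item[(i)] $T_G$ is invertible;
\item[(ii)] $\phi_\pm\in CP^\pm$;
\item[(iii)] $(a_+,b_+)\in CP^+$ and $(a_-,b_-)\in CP^-$.
\end{itemize}
\end{thm}

\begin{proof}
Lemma~\ref{l:key} gives (ii)$\Leftrightarrow$(iii), and Theorem~\ref{th:T}(i)
gives (ii)$\Rightarrow$(i). Assume (i). By Theorem~\ref{th:T}(ii), it remains
to bound $|\phi_+|$ from below on $\R$. For $N=1$ we have
$|\phi_+|\ge|e_\beta|=1$ there.

Let $N>1$ and $z=t+i$, $t\in\R$. The constants below do not depend on $t$. The
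function $f=(e_\lambda-e_\lambda(z))k_z\in H_p^+$ satisfies
$e_{-\lambda}f\in H_p^-$, so $T_G(f,0)=(0,P_+(gf))$. Since
$(1-e^{-\lambda})|k_z|\le|f|\le2|k_z|$ on $\R$, it follows that
$\|gk_z\|_p\ge c>0$. The second entries in \eqref{phi}, together with
$\phi_-=G\phi_+$, show that $|g|^N\le C|\phi_+|$ on $\R$. By Jensen's
inequality for the probability measure $|k_z|^p\,dx$,
\[
c^N\le\|gk_z\|_p^N\le\|g^Nk_z\|_p\le C\|\phi_+k_z\|_p .
\]
For $0<y\le1$ we have $|k_{t+iy}|\ge y^{1/q}|k_z|$, so \eqref{test} yields
$|\phi_+(t+iy)|\ge c'y^{1/q}$ with $c'>0$. As $\phi_+$ is entire and bounded in
strips, $|\phi_+'|$ has a bound $L$ for $0\le\Im z\le1$. Therefore
$|\phi_+(t)|\ge c'y^{1/q}-Ly$, and this is positive for a small fixed $y$
because $q>1$.
\end{proof}

\begin{rmk}\label{r:strip}
Let $N>1$. In a strip, $|a_\pm|$, $|b_\mp|$ and $|g_\pm|$ are comparable. So
(iii) says that $|a_\pm|+|b_\pm|$ is bounded away from zero in some half plane
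$\pm\Im z>r$, and that
\begin{equation}\label{S}
\inf_S\,(|g_+|+|g_-|)>0\quad\text{for every strip }S.
\end{equation}
For $N=1$ and $\nu,\beta>0$, (iii) says that $|a_\pm|$ is bounded away from
zero in some half plane $\pm\Im z>r$. These are the conditions of
\cite[Theorem~4.5, Corollary~4.6]{CDKS}, where the case $N=1$ is credited to
\cite{CdS}. (If $\beta=0$, or $\nu=0$, the condition on $a_+$, resp.\ $a_-$,
has to be dropped.) Their necessity is obtained in \cite{CDKS} for symbols from
algebras in which invertibility of $T_G$ entails a bounded canonical
factorization. Theorem~\ref{th:inv} is free of this restriction.
\end{rmk}

\section{Almost periodic matrices with a spectral gap}\label{s:APgap}

Suppose, in addition to \eqref{g} and \eqref{b}, that $g_\pm\in AP^\pm$.
Writing $s\Omega=\{st\colon t\in\Omega\}$, define
\[
\Sigma_\pm=\bigl(\pm N\Omega(g_\pm)\bigr)\cup
\bigl(\lambda\pm(N-1)\Omega(g_\mp)\bigr),\qquad
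\Sigma=\Sigma_++\Sigma_--\lambda .
\]
For $N=1$ the second set in the union is understood to be $\{\lambda\}$, and
condition \eqref{S} is understood to be void.

\begin{thm}\label{th:main}
{\rm(i)} $T_G$ is invertible if and only if \eqref{S} holds and $0\in\Sigma$.

{\rm(ii)} Let $g_\pm\in APW^\pm$ satisfy \eqref{S}. Then $G$ is $AP$ factorable
if and only if $\Sigma$ has a least element $\mu$. In this case $G$ has an
$APW$ factorization with partial indices $\pm\mu$.
\end{thm}

\begin{proof}
By Theorem~\ref{th:inv} and Remark~\ref{r:strip}, invertibility of $T_G$
implies \eqref{S}. So we assume \eqref{S} throughout. By \eqref{g} and
\eqref{b}, the non-empty sets
\[
\Lambda_\pm=\pm\bigl(N\Omega(a_\pm)\cup n\Omega(b_\pm)\bigr)\subset[0,\infty)
\]
equal $\Sigma_+-N\nu$ and $\Sigma_--N\beta$ respectively. Thus
$\Sigma=\Lambda_++\Lambda_-$, and $\Sigma$ has a least element exactly when
both $\Lambda_\pm$ do.

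The pairs on the right in Lemma~\ref{l:key} are bounded away from zero in
strips. This follows from \eqref{S} if $N>1$, and holds for $N=1$ because
$b_\pm$ are exponentials. Hence that lemma and \eqref{CPAP} give, for
$\gamma\ge0$,
\begin{equation}\label{min}
e_{\mp\gamma}\phi_\pm\in CP^\pm\iff
\gamma\text{ is the least element of }\Lambda_\pm .
\end{equation}
Part (i) follows from \eqref{min} with $\gamma=0$ and Theorem~\ref{th:inv}.

Part (ii) follows from \eqref{min} and Theorem~\ref{th:F}, since $\phi_\pm$
have no zeros. Indeed, for $N=1$ their first entries are exponentials. For
$N>1$, \eqref{phi} shows that a zero of $\phi_+$ or $\phi_-$ is a common zero
of $g_+$ and $g_-$, which \eqref{S} excludes.
\end{proof}

To recover the formulations of \cite{CDKS}, we only have to write $\Sigma$ out.
As in that paper, let $g=g_++g_-$ with $g_\pm\in AP^\pm$ and
$0\notin\Omega(g_\pm)$. Any representation \eqref{g} has these same summands:
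by \eqref{Liou} they could differ only by a constant, and the constant is zero
because $\nu+\beta>0$. Put
\[
\eta_{1\pm}=\inf\bigl(\pm\Omega(g_\pm)\bigr),\qquad
\eta_{2\pm}=\sup\bigl(\pm\Omega(g_\pm)\bigr),
\]
with $\inf\emptyset=+\infty$. Call $\eta_{j\pm}$ \emph{attained} if it belongs
to $\pm\Omega(g_\pm)$.

\begin{cor}[{\cite[Theorems~5.2(i), 5.4]{CDKS}}]
Let $\eta_{1+}+\eta_{1-}\ge\lambda$. Then $T_G$ is invertible if and only if
$\eta_{1\pm}$ are attained and add up to $\lambda$. For $g\in APW$, the matrix
$G$ is $AP$ factorable if and only if each of $\eta_{1\pm}$ is either attained
or at least $\lambda$. It then has an $APW$ factorization with partial indices
\[
\pm\min\{\lambda,\ \eta_{1+},\ \eta_{1-},\ \eta_{1+}+\eta_{1-}-\lambda\}.
\]
\end{cor}

\begin{proof}
Apply Theorem~\ref{th:main} with $N=1$, $\nu=\min\{\eta_{1+},\lambda\}$ and
$\beta=\lambda-\nu$. Here $\Sigma_\pm=(\pm\Omega(g_\pm))\cup\{\lambda\}$
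consists of positive numbers and has infimum $\min\{\eta_{1\pm},\lambda\}$.
\end{proof}

\begin{cor}[{cf.\ \cite[Theorems~5.2(ii)--(v), 5.6]{CDKS}}]\label{c:N}
Let \eqref{g} and \eqref{b} hold with $N>1$. Put
\begin{align*}
\mu_1&=N(\eta_{1+}+\eta_{1-})-\lambda,&
\mu_2&=N\eta_{1+}-(N-1)\eta_{2+},\\
\mu_3&=N\eta_{1-}-(N-1)\eta_{2-},&
\mu_4&=\lambda-(N-1)(\eta_{2+}+\eta_{2-}),
\end{align*}
and call $\mu_j$ attained if both numbers $\eta$ occurring in it are. Then
$T_G$ is invertible if and only if \eqref{S} holds and some attained $\mu_j$ is
zero. For $g\in APW$ satisfying \eqref{S}, the matrix $G$ is $AP$ factorable if
and only if some attained $\mu_j$ equals $\mu=\min\{\mu_1,\dots,\mu_4\}$. It
then has an $APW$ factorization with partial indices $\pm\mu$.
\end{cor}

\begin{proof}
Each of $\Sigma_\pm$ is a union of two sets, so $\Sigma\subset[0,\infty)$ is a
union of four. Their infima are $\mu_1,\dots,\mu_4$, and $\mu_j$ belongs to the
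$j$-th set exactly when it is attained. Now apply Theorem~\ref{th:main}.
\end{proof}

\begin{rmk}
The inequalities imposed on $\lambda$ in the four cases of
\cite[Theorem~5.6]{CDKS} say that $\mu$ equals $\mu_1,\dots,\mu_4$
respectively, because
\begin{align*}
\mu_1-\mu_3=\mu_2-\mu_4&=N\eta_{1+}+(N-1)\eta_{2-}-\lambda,\\
\mu_1-\mu_2=\mu_3-\mu_4&=N\eta_{1-}+(N-1)\eta_{2+}-\lambda .
\end{align*}
That theorem is thus the sufficiency half of the factorability statement in
Corollary~\ref{c:N}. The corollary also shows that \eqref{S} is necessary for
the invertibility of $T_G$ when $g_\pm$ are merely in $AP^\pm$. This was left
open in the discussion following \cite[Theorem~5.2]{CDKS}.
\end{rmk}

\begin{ex}
Consider the classical binomial $g=c_+e_\alpha+c_-e_{-\sigma}$ with
$\alpha,\sigma>0$ and $c_\pm\ne0$. Take $N=\lceil\lambda/(\alpha+\sigma)\rceil$
and $(\nu,\beta)=\theta(\alpha,\sigma)$, where
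$\theta=\lambda/(N\alpha+N\sigma)$. Since $(N-1)/N<\theta\le1$, conditions
\eqref{g} and \eqref{b} hold. Condition \eqref{S} is obvious and $\Sigma$ is
finite. So $G$ is $APW$ factorable with partial indices
\[
\pm\min\{\alpha,\ \sigma,\ N(\alpha+\sigma)-\lambda,\
\lambda-(N-1)(\alpha+\sigma)\},
\]
and $T_G$ is invertible exactly when $\lambda/(\alpha+\sigma)$ is an integer.
\end{ex}

\end{document}
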